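# Error feedback shines when features are unevenly rare: tight bounds for EF21 with Top-K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richtárik, Gasanov and Burlachenko bounded the complexity of EF21 with Top-$K$ in terms of $c$, the largest number of clients sharing a feature. For the same algorithm and assumptions, we replace $c$ by a spectral quantity $c_*\le c$, which is controlled by the *average* popularity of a client's features. If each client holds $r$ features, the improvement can be of order $\sqrt r$, also over the later smoothness-weighted analysis. We prove a matching lower bound, up to an absolute constant, for every sparsity pattern. The earlier communication bounds are in fact never smaller than that of gradient descent. We show that the true worst-case advantage of EF21 over gradient descent is $\Theta(\sqrt{c/c_*})$.

## 1. Setting and previous results

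We minimize $f=\frac1n\sum_{i=1}^n f_i$ on $\mathbb R^d$, where $f$ is $L$-smooth and $f(x^0)-\inf f\le\Delta$. Each $f_i$ depends only on the coordinates in a nonempty set $J_i\subseteq[d]$. Put
$$r_i=|J_i|,\qquad I_j=\{i:j\in J_i\},\qquad r=\max_i r_i,\qquad c=\max_j|I_j|.$$
Unmarked norms are Euclidean or spectral. The vector $z_J$ is $z$ with the entries outside $J$ set to zero, and $\mathbf 1_J$ is the indicator vector of $J$.

The operator $\mathrm{Top}_K$ keeps $K$ entries of largest magnitude, with ties broken arbitrarily. Given $1\le K_i\le r_i$ and vectors $g_i^0$ supported on $J_i$, the method EF21 [1] is
$$x^{t+1}=x^t-\gamma g^t,\qquad g^t=\frac1n\sum_i g_i^t,\qquad g_i^{t+1}=g_i^t+\mathrm{Top}_{K_i}\big(\nabla f_i(x^{t+1})-g_i^t\big).$$
*Exact initialization* means $g_i^0=\nabla f_i(x^0)$. With exact initialization and $K_i=r_i$, the method is distributed gradient descent (DGD). Communication is the number of coordinates sent by a client. We omit the one-time cost $r$ of initialization.

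We use either of two standard assumptions.

* **(A)** $\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le L_+^2\|x-y\|^2$ for all $x,y$.
* **(B)** Each $f_i$ is $L_i$-smooth, with $L_i\ge0$. In this case put $\bar L=\max_j\frac1n\sum_{i\in I_j}L_i$.

Since $f_i$ depends only on $x_{J_i}$, assumption (B) gives
$$\|\nabla f_i(x)-\nabla f_i(y)\|\le L_i\|(x-y)_{J_i}\|. \tag{1}$$
Hence, as observed in [2], (B) implies (A) whenever
$$\max_j\frac1n\sum_{i\in I_j}L_i^2\le L_+^2. \tag{2}$$

### Previous bounds

Let $\alpha=\min_iK_i/r_i$ and $\xi=(1+\sqrt{1-\alpha})/\alpha-1$. With exact initialization, the known guarantees have the form
$$\frac1T\sum_{t<T}\|\nabla f(x^t)\|^2\le\frac{2\Delta}{\gamma T}\qquad\text{for }\gamma\le\frac1{L+\xi X}. \tag{3}$$

* Richtárik, Sokolov and Fatkhullin [1] obtained $X=(\frac1n\sum_iL_i^2)^{1/2}$. Szlendak, Tyurin and Richtárik [4] refined this to $X=L_+$.
* The main theorem of Richtárik, Gasanov and Burlachenko [2] gives $X=\sqrt{c/n}\,L_+$.
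* The same authors [3] obtained $X=\frac1n\sum_iL_i$ by weighting the clients. Combined with sparsity, as in their Appendix H, this weighting gives $X=\bar L$.

The values $\sqrt{c/n}\,L_+$ and $\bar L$ are the best that I know of for this problem. The recent tight analysis of Berg Thomsen, Taylor and Dieuleveut [5] concerns strongly convex functions and general contractive compressors, without sparsity.

It is argued in [2] that (3) beats DGD when $\sqrt{c/n}\,L_+\le L$. This inequality cannot be strict unless $L$ is overestimated.

**Proposition 1.** *Under (A), $f$ is $\sqrt{c/n}\,L_+$-smooth. Under (B), $f$ is $\bar L$-smooth.*

*Proof.* For a unit vector $u$,
$$\langle\nabla f(x)-\nabla f(y),u\rangle\le\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|\,\|u_{J_i}\|.$$
Under (A), apply Cauchy–Schwarz and $\sum_i\|u_{J_i}\|^2\le c$. Under (B), apply (1) and the following consequence of Cauchy–Schwarz, valid for all $z,u$:
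$$\frac1n\sum_iL_i\|z_{J_i}\|\,\|u_{J_i}\|\le\bar L\|z\|\,\|u\|. \tag{4}$$
∎

Let $L$ be the smallest smoothness constant of $f$, and let $K=\max_iK_i$. Every $X$ listed above is at least $L$, so
$$K(L+\xi X)\ge KL/\alpha\ge rL.$$
Thus none of these results improves on the communication bound $2rL\Delta/\varepsilon$ of DGD for reaching $\|\nabla f\|^2\le\varepsilon$.

## 2. New results

Let $a_i=\sqrt{r_i}/K_i$, and let $W$ be the $n\times d$ matrix with rows $a_i\mathbf 1_{J_i}^\top$. Define
$$\Lambda_A=\frac{L_+\|W\|}{\sqrt n},\qquad 
\Lambda_B=\max_{\|z\|=1}\Big\|\frac1n\sum_i a_iL_i\|z_{J_i}\|\,\mathbf 1_{J_i}\Big\|,$$
$$c_*=\lambda_{\max}\left(\Big[\frac{|J_i\cap J_k|}{\sqrt{r_ir_k}}\Big]_{i,k=1}^n\right).$$

**Theorem 1 (upper bound).** *Assume (A) and put $\Lambda=\Lambda_A$, or assume (B) and put $\Lambda=\Lambda_B$. With exact initialization and $0<\gamma\le1/(L+\Lambda)$, EF21 satisfies*
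$$\frac1T\sum_{t<T}\|\nabla f(x^t)\|^2\le\frac{2\Delta}{\gamma T}\qquad\text{for all }T\ge1. \tag{5}$$
*For general initialization and $0<\gamma\le1/(L+\sqrt2\Lambda)$, the same bound holds with the additional term $(c+2c_*/\alpha)G^0/(nT)$, where $G^0=\frac1n\sum_i\|g_i^0-\nabla f_i(x^0)\|^2$.*

*Moreover,*
$$\Lambda_A\le\frac1\alpha\sqrt{\frac{c_*}n}\,L_+,\qquad \Lambda_B\le\frac{\bar L}\alpha,\qquad 
\frac cr\le c_*\le\max_i\frac1{r_i}\sum_{j\in J_i}|I_j|\le c. \tag{6}$$
*The first inequality is an equality if all ratios $K_i/r_i$ are equal.*

For $\alpha\le0.6$ we have $1/\alpha<\xi$. In this range, (5) allows a strictly larger stepsize than (3) for every sparsity pattern. For $\alpha>0.6$, compression saves only a constant factor per round.

The next theorem shows that only the absolute constant can be improved further. Fix the sets $J_i$, the levels $K_i$, and the constants in (A) or (B), not all zero. Let $T_A$ be the least $T$ for which some constant stepsize guarantees
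$$\min_{t<T}\|\nabla f(x^t)\|^2\le\varepsilon$$
for exactly initialized EF21 on all problems satisfying (A) and $f(x^0)-\inf f\le\Delta$. Define $T_B$ in the same way using (B).

**Theorem 2 (tightness for every pattern).** *Put $\mathcal L_A=\sqrt{c/n}\,L_++\Lambda_A$ and $\mathcal L_B=\bar L+\Lambda_B$. There is $\eta>0$, depending only on the fixed data, such that for $0<\varepsilon\le\eta\Delta$ and $\bullet\in\{A,B\}$,*
$$2^{-25}\,\frac{\mathcal L_\bullet\Delta}{\varepsilon}\le T_\bullet\le\Big\lceil\frac{2\mathcal L_\bullet\Delta}{\varepsilon}\Big\rceil .$$

**Corollary.** *Let $r_i=r$ and $K_i=K$ for all $i$. Under (A), for small $\varepsilon$, the worst-case communication of optimally tuned EF21 is*
$$\Theta\left(\big(K\sqrt c+r\sqrt{c_*}\big)\frac{L_+\Delta}{\sqrt n\,\varepsilon}\right).$$
*Consequently, Top-1 improves on optimally tuned DGD by the factor $\Theta(\sqrt{c/c_*})$.*

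*Proof.* Use Theorem 2 and the equality case of (6). Then compare $K=1$ with $K=r$, using $c/r\le c_*\le c$. ∎

Here are three examples with $r_i=r\ge2$ and $K_i=1$.

1. **Equally rare features.** If $|I_j|=c$ for all $j$, the matrix defining $c_*$ has constant row sums $c$, so $c_*=c$. In the worst case EF21 gains at most a constant factor over DGD, however small $c/n$ is.
2. **A shared intercept.** Suppose one feature is common to all clients, the others are private, and $n\ge r$. Then $c=n$, while $c_*=1+(n-1)/r\le2n/r$. Hence $\Lambda_A\le\sqrt{2r}\,L_+$. On the class with $L_i=L_+=1$, EF21 sends $O(\sqrt r\,\Delta/\varepsilon)$ coordinates. DGD needs $\Theta(r\Delta/\varepsilon)$, which is also the order of all the bounds (3).
3. **Zipf popularity.** Suppose each client's $l$-th most popular feature is held by at most $n/l$ clients. Then (6) gives $\Lambda_A\le\sqrt{r(1+\ln r)}\,L_+$, even if $c=n$.

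Our last result applies even when there is no exact sparsity. Let $\sigma_k(u)$ be the $\ell_1$ norm of $u$ after deleting its $k$ entries of largest magnitude.

**Theorem 3 (compressible gradient differences).** *Suppose $0\le k_i<K_i$ and*
$$\sigma_{k_i}\big(\nabla f_i(x)-\nabla f_i(y)\big)\le S_i\|x-y\|\qquad\text{for all }x,y,i.$$
*Define $\Lambda_C$ like $\Lambda_B$, with $a_iL_i$ replaced by $2S_i/(K_i-k_i)$. Then (5) holds for exact initialization and $0<\gamma\le1/(L+\Lambda_C)$.*

For example, let $J_i=[d]$ and $f_i(x)=\ell_i(Px)$, where each $\ell_i$ is 1-smooth and $P=\mathrm{diag}(j^{-p})$ with $p>1/2$. Take $K_i=2k\le d$ and $k_i=k$. By Cauchy–Schwarz we may take
$$S_i=\Big(\sum_{j>k}j^{-2p}\Big)^{1/2}\le \frac{k^{1/2-p}}{\sqrt{2p-1}}.$$
For large $d$, the choice $k=\lceil d^{1/(2p+1)}\rceil$ gives $\Lambda_C\le2/\sqrt{2p-1}$. So EF21 sends $O_p(d^{1/(2p+1)}\Delta/\varepsilon)$ coordinates, compared with order $d\Delta/\varepsilon$ for DGD.

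**Scope.** The lower bounds concern EF21 with Top-$K$ and a constant stepsize. They do not apply to all distributed methods. In particular, methods with random unbiased compressors, such as MARINA [4, 6], have their own guarantees, which can be better.

## 3. Proofs of the upper bounds

The proofs of (3) control the size of the Top-$K$ residual by Euclidean contraction. That estimate allows a client's entire error to sit on its most popular feature. Greedy selection prevents this, and we exploit it by bounding the error in $\ell_\infty$.

### 3.1 Two lemmas on Top-K

In this subsection, $1\le K\le r$, and sequences in $\mathbb R^r$ satisfy
$$u^t=e^t+\delta^t,\qquad e^{t+1}=u^t-\mathrm{Top}_K(u^t)\qquad(t\ge0). \tag{7}$$

**Lemma 1.** *For every $T\ge1$,*
$$\Big(\sum_{t=1}^T\|e^t\|_\infty^2\Big)^{1/2}\le\frac{\sqrt r}K\Big(\sum_{t<T}\|\delta^t\|^2\Big)^{1/2}+\frac{\|e^0\|}{\sqrt K}.$$

*Proof.* Write $\hat u$ for the absolute values of $u$ sorted in nonincreasing order, with $\hat u_l=0$ for $l>r$. Sorting preserves norms, and $\langle\hat u,\hat e\rangle\ge\langle u,e\rangle$ by the rearrangement inequality. Hence $\nu^t:=\hat u^t-\hat e^t$ satisfies $\|\nu^t\|\le\|\delta^t\|$. Put $\nu^t=0$ for $t<0$.

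After sorting, removing the top $K$ entries is a linear shift: $\hat e^{t+1}_l=\hat u^t_{l+K}$. By induction,
$$\hat u^t_l=\sum_{s\ge0}\nu^{t-s}_{l+sK}+\hat e^0_{l+tK}.$$
Sum over $l=1,\dots,K$ and put $s(l)=\lceil l/K\rceil-1$. This gives
$$K\|e^{t+1}\|_\infty\le\sum_{l=1}^K\hat u_l^t=X_t+Y_t,\qquad 
X_t=\sum_{l=1}^r\nu_l^{t-s(l)},\quad Y_t=\sum_{l=1}^K\hat e^0_{l+tK}.$$
By Cauchy–Schwarz,
$$\sum_{t<T}X_t^2\le r\sum_{l=1}^r\sum_{t<T}\big(\nu_l^{t-s(l)}\big)^2\le r\sum_{t<T}\|\delta^t\|^2,\qquad 
\sum_{t<T}Y_t^2\le K\|e^0\|^2.$$
The triangle inequality in $\mathbb R^T$ finishes the proof. ∎

**Lemma 2.** *If $e^0=0$ and $0\le k<K$, then*
$$\Big(\sum_{t=1}^T\|e^t\|_\infty^2\Big)^{1/2}\le\frac2{K-k}\Big(\sum_{t<T}\sigma_k(\delta^t)^2\Big)^{1/2}.$$

*Proof.* Fix $t$. Put $\tau=\|e^{t+1}\|_\infty$ and $v_j=\min(|u_j^t|,\tau)$. Then $\|v\|^2=\|e^{t+1}\|^2+K\tau^2$.

Since $v_j\le\tau$ and $v_j-|e_j^t|\le|\delta_j^t|$, we have
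$$v_j^2-(e_j^t)^2\le\min\{\tau^2,\ 2\tau|\delta_j^t|\}.$$
Use the first bound on the $k$ largest entries of $\delta^t$ and the second on the rest. We obtain
$$(K-k)\|e^{t+1}\|_\infty^2\le\|e^t\|^2-\|e^{t+1}\|^2+2\|e^{t+1}\|_\infty\,\sigma_k(\delta^t).$$
Sum over $t<T$ and apply Cauchy–Schwarz. ∎

### 3.2 Proof of Theorems 1 and 3

**The inequalities (6).** Let $B$ have rows $\mathbf 1_{J_i}^\top/\sqrt{r_i}$. Then $c_*=\|B\|^2$ and $W=\mathrm{diag}(r_i/K_i)B$. This proves the bound on $\Lambda_A$ and its equality case.

Some column of $B$ has squared norm at least $c/r$, so $c_*\ge c/r$. The matrix $BB^\top$ is similar to the nonnegative matrix $[\,|J_i\cap J_k|/r_i\,]$, whose $i$-th row sum is $\frac1{r_i}\sum_{j\in J_i}|I_j|$. This gives the upper bound on $c_*$.

By duality,
$$\Lambda_B=\max_{\|z\|=\|u\|=1}\frac1n\sum_ia_iL_i\|z_{J_i}\|\,\|u_{J_i}\|_1. \tag{8}$$
Since $a_i\|u_{J_i}\|_1\le(r_i/K_i)\|u_{J_i}\|$, inequality (4) gives $\Lambda_B\le\bar L/\alpha$.

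**The accumulated error.** Put
$$e_i^t=\nabla f_i(x^t)-g_i^t,\qquad \delta_i^t=\nabla f_i(x^{t+1})-\nabla f_i(x^t),\qquad e^t=\frac1n\sum_ie_i^t.$$
The vectors $e_i^t,\delta_i^t$ are supported on $J_i$ and satisfy (7) there. Define
$$z_j=\Big(\sum_{t<T}(x_j^{t+1}-x_j^t)^2\Big)^{1/2},\quad 
y_i=\Big(\sum_{t<T}\|\delta_i^t\|^2\Big)^{1/2},\quad 
\tau_i=\Big(\sum_{t=1}^T\|e_i^t\|_\infty^2\Big)^{1/2}.$$
By Minkowski's inequality, the $j$-th coordinates of $e^1,\dots,e^T$ form a vector of norm at most $\frac1n\sum_{i\in I_j}\tau_i$. With Lemma 1, this gives
$$\Big(\sum_{t=1}^T\|e^t\|^2\Big)^{1/2}\le\Big\|\frac1n\sum_i\tau_i\mathbf 1_{J_i}\Big\|\le\frac1n\|W^\top y\|+R, \tag{9}$$
where
$$R=\frac1n\Big\|B^\top\big(\sqrt{r_i/K_i}\,\|e_i^0\|\big)_{i}\Big\|,\qquad R^2\le\frac{c_*G^0}{\alpha n}.$$
Under (A), $\|y\|\le\sqrt n\,L_+\|z\|$. Under (B), inequality (1) gives $y_i\le L_i\|z_{J_i}\|$. In both cases,
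$$\Big(\sum_{t=1}^T\|e^t\|^2\Big)^{1/2}\le\Lambda\|z\|+R. \tag{10}$$

In the hypothesis of Theorem 3, we may replace $\|x-y\|$ by $\|(x-y)_{J_i}\|$, as in (1). Lemma 2 then gives $\tau_i\le2S_i\|z_{J_i}\|/(K_i-k_i)$. So the first inequality of (9) yields (10) with $\Lambda=\Lambda_C$ and $R=0$.

**Descent.** This step is standard [1, 2]. Combine $L$-smoothness with the identity
$$2\langle\nabla f(x^t),g^t\rangle=\|\nabla f(x^t)\|^2+\|g^t\|^2-\|e^t\|^2$$
and sum over $t<T$. The result is
$$\sum_{t<T}\|\nabla f(x^t)\|^2\le\frac{2\Delta}\gamma-\frac1\gamma\Big(\frac1\gamma-L\Big)\|z\|^2+\sum_{t<T}\|e^t\|^2 .$$

With exact initialization, the last sum is at most $\Lambda^2\|z\|^2$ by (10). The stepsize condition gives $\gamma^{-1}(\gamma^{-1}-L)\ge\Lambda^2$, which proves (5).

In general, the last sum is at most $\|e^0\|^2+2\Lambda^2\|z\|^2+2R^2$. The smaller stepsize gives $\gamma^{-1}(\gamma^{-1}-L)\ge2\Lambda^2$. Finally, $\|e^0\|^2\le cG^0/n$ by Cauchy–Schwarz in each coordinate. ∎

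## 4. A nonconvergent instance for every pattern

Let $H=\{i:r_i\ge32K_i\}$, and define
$$Q(z)=\frac1n\sum_{i\in H}a_iL_i\|z_{J_i}\|\,\|z_{J_i}\|_1,\qquad \Gamma=\max_{\|z\|=1}Q(z).$$
In (8), the clients outside $H$ contribute at most $32\bar L$, by (4). Those in $H$ contribute at most $Q(w)\le2\Gamma$, where $w_j=(z_j^2+u_j^2)^{1/2}$. Hence
$$\Lambda_B\le2\Gamma+32\bar L. \tag{11}$$

**Proposition 2.** *Suppose $\Gamma>0$, and let $\gamma_0=2^{20}/\Gamma$. There are functions satisfying (B), with $f$ bounded below, on which exactly initialized EF21 with $x^0=0$ and stepsize $\gamma_0$ satisfies $\inf_t\|\nabla f(x^t)\|>0$.*

In the construction, oscillating decoy coordinates occupy the compressor forever. The remaining coordinates are never refreshed, and their stale gradients move the iterate uphill. We first prescribe the gradients and then interpolate them, as is done in performance estimation [7]. We use the following published result.

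**Extension theorem** (Wells [8, Theorem 2]; see also [9, Theorem 3.4]). *Let $M>0$. Let $(y^t,p^t,\varphi^t)$ be any family in $\mathbb R^k\times\mathbb R^k\times\mathbb R$ with distinct points $y^t$. Suppose that for all $s,t$,*
$$\big|\varphi^t-\varphi^s-\tfrac12\langle p^t+p^s,y^t-y^s\rangle\big|\le\frac M4\|y^t-y^s\|^2-\frac1{4M}\|p^t-p^s\|^2 .$$
*Then there is an $M$-smooth $\psi:\mathbb R^k\to\mathbb R$ with $\psi(y^t)=\varphi^t$ and $\nabla\psi(y^t)=p^t$ for all $t$.*

### Proof of Proposition 2

Multiplying all $f_i$ and $L_i$ by $\gamma_0$ reduces the claim to stepsize $1$ and $\Gamma=2^{20}$.

**Step 1: choosing clients and coordinates.** Let $z\ge0$ be a unit maximizer of $Q$. For $i\in H$, put $\zeta_i=\|z_{J_i}\|$ and $h_i=32a_iL_i\zeta_i/\Gamma$. Then
$$\frac1n\sum_{i\in H}h_i\|z_{J_i}\|_1=32,\qquad \frac1n\sum_{i\in H\cap I_j}h_i\le64z_j\quad\text{for all }j. \tag{12}$$
The equality restates $Q(z)=\Gamma$. For the inequality, increase $z_j$ by $s>0$. This increases $Q$ by at least $\frac sn\sum_{i\in H\cap I_j}a_iL_i\zeta_i$. By maximality and homogeneity, it increases $Q$ by at most $\Gamma(2sz_j+s^2)$. Divide by $s$ and let $s\to0$.

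Assign each coordinate independently and uniformly to one of two sets, $D$ (decoy) and $F$ (frozen). Write $F_i=J_i\cap F$. Call a client $i\in H$ with $h_i>0$ *good* if
$$|J_i\cap D|\ge r_i/4,\qquad \|z_{F_i}\|^2\ge\zeta_i^2/2,\qquad \|z_{F_i}\|_1\ge\|z_{J_i}\|_1/2 .$$
By symmetry, each of the last two events has probability at least $1/2$. Both are increasing in $F$, and increasing events under a product measure are positively correlated (Harris's inequality [10]). So they hold together with probability at least $1/4$. By Chebyshev's inequality, the first event fails with probability at most $4/r_i\le1/8$.

Each $i\in H$ with $h_i>0$ is therefore good with probability at least $1/8$. By (12), we can fix a partition with
$$\frac1n\sum_{i\text{ good}}h_i\|z_{F_i}\|_1\ge2.$$

Join two good clients $i,k$ if $F_i\cap F_k\ne\emptyset$. Different connected components use disjoint subsets of $F$, and $\|z\|=1$. Hence some component $U$ satisfies
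$$\frac1n\sum_{i\in U}h_i\|z_{F_i}\|_1\ge2\|v\|^2>0,\qquad\text{where } v=z_{\bigcup_{i\in U}F_i}. \tag{13}$$
By (12), $v_j=z_j>0$ whenever $j\in F_i$ and $i\in U$. We set $f_i=0$ for $i\notin U$.

**Step 2: prescribing the gradients.** For $i\in U$, let $m_i$ be the power of two with
$$\frac{r_i}{8K_i}<m_i\le\frac{r_i}{4K_i},$$
and put $b_i=h_i/m_i$. Choose disjoint blocks $D_{i,1},\dots,D_{i,m_i}\subseteq J_i\cap D$, each of size $K_i$. For $1\le q\le m$, define
$$w_{m,q}(t)=\begin{cases}(2-q/m)(q-t),&0\le t\le q,\\ \operatorname{dist}(t-q,\,2m\mathbb Z),&t\ge q.\end{cases}$$
This function is 2-Lipschitz and takes values in $[0,m]$.

For a parameter $\beta\in(1/2,1)$, define $p_i^t\in\mathbb R^d$ by
$$p_{ij}^t=\begin{cases}b_i\big(w_{m_i,q}(t)-m_i/2\big),&j\in D_{i,q},\\ -nz_j/|U\cap I_j|+\beta b_i\min(t,m_i),&j\in F_i,\\ 0,&\text{otherwise.}\end{cases}$$
These vectors are bounded in $t$. With $\mu_i=2^{-11}L_i>0$, they satisfy
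$$\|p_i^{t+1}-p_i^t\|\le2b_i\sqrt{r_i}\le512L_i\zeta_i/\Gamma=\mu_i\zeta_i . \tag{14}$$

For $p^t=\frac1n\sum_{i\in U}p_i^t$ we have
$$\langle p^t,v\rangle=-\|v\|^2+\frac\beta n\sum_{i\in U}b_i\min(t,m_i)\|z_{F_i}\|_1. \tag{15}$$
Let $N=\max_{i\in U}m_i$. For $t\ge N$, expression (15) is constant, and it is positive by (13). For each $t<N$, it vanishes for at most one $\beta$. Fix $\beta$ outside these finitely many values. Then
$$\inf_t\|p^t\|>0. \tag{16}$$

**Step 3: running EF21 on these vectors.** Run the recursion with $p_i^t$ in place of $\nabla f_i(x^t)$, starting from $x^0=0$ and $g_i^0=p_i^0$. We claim that in forming $g_i^t$, for $t\ge1$, client $i$ selects exactly the block $D_{i,q}$ with $q\equiv t\pmod{m_i}$.

We argue by induction, writing $m=m_i$ and $b=b_i$. Consider the magnitudes of the entries of $p_i^t-g_i^{t-1}$.

* Suppose $t\le m$. The magnitudes are $b(2-q/m)t$ on blocks $q\ge t$, $b(t-q)$ on blocks $q<t$, and $\beta bt$ on $F_i$. Block $t$ is strictly largest.
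* Suppose $t>m$. The blocks were last selected $1,\dots,m$ rounds ago. A block selected $s$ rounds ago has magnitude $bs$, because its wave turns only at its selection times. On $F_i$ the magnitude is $\beta bm<bm$. The oldest block is strictly largest.

All other entries vanish, so the claim follows.

In particular, coordinates in $F$ are never refreshed. Hence $g_F^t=-v$ and $x_F^t=tv$. For $j\in D$, each $g_{ij}^t$ is a current or past value of $p_{ij}$, so $|g_{ij}^t|\le h_i/2$. By (12), $|g_j^t|\le32z_j$. Therefore, for $i\in U$,
$$\|(x^{t+1}-x^t)_{J_i}\|\le32\zeta_i,\qquad \|(x^t-x^s)_{J_i}\|\ge|t-s|\,\zeta_i/2 . \tag{17}$$

Between consecutive selections, a decoy entry moves linearly from $\pm h_i/2$ to $\mp h_i/2$ in $m_i$ steps. Thus, for $t\ge N$ and all $j\in D$,
$$p_{ij}^{t+m_i}=-p_{ij}^t,\qquad g_{ij}^t=-\frac{m_i}2\big(p_{ij}^{t+1}-p_{ij}^t\big). \tag{18}$$
It follows that $p_i^t$ and $g^t$ have period $2N$ for $t\ge N$. The second identity telescopes, so
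$$C:=\sup_t\|x^t-tv\|<\infty .$$

**Step 4: function values.** Define $\varphi_i^0=0$ and
$$\varphi_i^{t+1}=\varphi_i^t+\tfrac12\langle p_i^t+p_i^{t+1},\,x^{t+1}-x^t\rangle .$$
The increments are eventually periodic. Hence $\varphi_i^t=\lambda_it+O(1)$, where $\lambda_i$ is their average over a period. We show that
$$\sum_{i\in U}\lambda_i>0. \tag{19}$$

The number $\frac1n\sum_i\lambda_i$ is the period average of $-\frac12\langle p^t+p^{t+1},g^t\rangle$. The coordinates in $F$ contribute $\langle p^N,v\rangle>0$. By (18), a coordinate $j\in D$ contributes
$$\frac1{4n^2}\sum_{i,k\in U}m_kV_{ik},\qquad 
V_{ik}=\frac1{2N}\sum_{t=N}^{3N-1}\big(p_{ij}^t+p_{ij}^{t+1}\big)\big(p_{kj}^{t+1}-p_{kj}^t\big).$$
The sum $V_{ik}+V_{ki}$ is the period average of $2(p_{ij}^{t+1}p_{kj}^{t+1}-p_{ij}^tp_{kj}^t)$, which is zero. So the terms with $m_i=m_k$ cancel.

If $m_i\ne m_k$, the larger is an even multiple of the smaller. Shifting $t$ by the larger one negates one factor in $V_{ik}$ and preserves the other, so $V_{ik}=0$. Thus the coordinates in $D$ contribute nothing, and (19) holds.

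**Step 5: interpolation.** Fix $i\in U$ and $s<t$, and put $\ell=\|(x^t-x^s)_{J_i}\|>0$. By (14) and (17), $\|p_i^t-p_i^s\|\le2\mu_i\ell$. Also,
$$\begin{aligned}
\big|\varphi_i^t-\varphi_i^s-\tfrac12\langle p_i^t+p_i^s,x^t-x^s\rangle\big|
&=\frac12\Big|\sum_{l=s}^{t-1}\big\langle(p_i^l-p_i^s)+(p_i^{l+1}-p_i^t),\,x^{l+1}-x^l\big\rangle\Big|\\
&\le16\mu_i\zeta_i^2(t-s)^2\le64\mu_i\ell^2 .
\end{aligned}$$
Take $M_i=512\mu_i=L_i/4$. Since $M_i/4-\mu_i^2/M_i\ge64\mu_i$, the extension theorem applies in $\mathbb R^{J_i}$. It gives an $M_i$-smooth function $\psi_i$ with value $\varphi_i^t$ and gradient $p_i^t$ at $x^t_{J_i}$, for all $t$.

**Step 6: making $f$ bounded below.** Let $\rho_i(x)$ be the distance from $x_{J_i}$ to the ray $\{\theta v_{J_i}:\theta\ge0\}$. Define
$$f_i(x)=\psi_i(x_{J_i})+M_i\max\{\rho_i(x)-C,\,0\}^2\qquad(i\in U).$$
The second term is $M_i$ times the squared distance to a closed convex set, so it is $2M_i$-smooth. Hence $f_i$ is $L_i$-smooth, and it depends only on $x_{J_i}$.

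The second term and its gradient vanish at every $x^t$, so $\nabla f_i(x^t)=p_i^t$. By induction, EF21 on these functions produces exactly the sequence of Step 3. By (16), $\inf_t\|\nabla f(x^t)\|>0$.

It remains to bound $f$ from below. The constants $C_1,C_2,C_3$ below do not depend on $x$. Given $x$, let $\theta_i\ge0$ attain the distance $\rho_i=\rho_i(x)$, and let $t=\lfloor\theta_i\rfloor$. Then $\|(x-x^t)_{J_i}\|\le\rho_i+C+1$, so
$$\psi_i(x_{J_i})\ge\varphi_i^t-\|p_i^t\|(\rho_i+C+1)-\frac{M_i}2(\rho_i+C+1)^2 .$$
Since $p_i^t$ and $\varphi_i^t-\lambda_it$ are bounded,
$$f_i(x)\ge\lambda_i\theta_i+\frac{M_i}4\rho_i^2-C_1 .$$

If $j\in F_i\cap F_k$, comparing both $\theta_iv_j$ and $\theta_kv_j$ with $x_j$ gives $|\theta_i-\theta_k|v_j\le\rho_i+\rho_k$. Recall that $v_j>0$ and that $U$ is connected. So for a fixed $i_0\in U$,
$$|\theta_i-\theta_{i_0}|\le C_2\sum_{k\in U}\rho_k\qquad(i\in U).$$
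Therefore
$$nf(x)\ge\theta_{i_0}\sum_{i\in U}\lambda_i+\sum_{i\in U}\Big(\frac{M_i}4\rho_i^2-C_3\rho_i-C_1\Big).$$
The first term is nonnegative by (19). The second is bounded below because each $M_i>0$. ∎

## 5. Proof of Theorem 2

The upper bounds follow from Theorem 1 and Proposition 1. For the lower bounds we may take $x^0=0$.

### Assumption (B)

Let $\gamma_0=2^{20}/\Gamma$, with $\gamma_0=\infty$ if $\Gamma=0$. Choose a coordinate $j$ attaining the maximum in $\bar L$. Given an $\bar L$-smooth $\phi:\mathbb R\to\mathbb R$, put $f_i(x)=(L_i/\bar L)\phi(x_j)$ for $i\in I_j$, and $f_i=0$ otherwise. Then (B) holds and $f(x)=\phi(x_j)$. Compression is lossless on this instance, so EF21 is gradient descent on $\phi$.

We distinguish three ranges of the stepsize.

**Case 1: $\gamma\ge2/\bar L$.** Take $\phi(s)=\frac{\bar L}2(s-s_0)^2$ with $\phi(0)=\Delta$. The distance to $s_0$ never decreases. Hence $\|\nabla f(x^t)\|^2\ge2\bar L\Delta$ for all $t$.

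**Case 2: $\gamma_0\le\gamma<2/\bar L$.** Take the instance of Proposition 2, and let
$$\Delta_0=f(0)-\inf f>0,\qquad \varepsilon_0=\inf_t\|\nabla f(x^t)\|^2>0.$$
Replace $f_i(x)$ by $(\gamma_0/\gamma)s^2f_i(x/s)$, where $s>0$ is chosen so that $(\gamma_0/\gamma)s^2\Delta_0=\Delta$. Assumption (B) still holds, and the iterates with stepsize $\gamma$ are $sx^t$. All squared gradient norms along them are at least
$$\frac{\gamma_0}\gamma\,\frac{\varepsilon_0}{\Delta_0}\,\Delta\ge\frac{\gamma_0\bar L\varepsilon_0}{2\Delta_0}\,\Delta .$$

The bounds in Cases 1 and 2 do not depend on $\gamma$. So for small enough $\eta$, no stepsize in these ranges guarantees accuracy $\varepsilon\le\eta\Delta$ in any number of iterations.

**Case 3: $\gamma<\min\{\gamma_0,2/\bar L\}$.** Let $\phi'(s)=-\sqrt{2\varepsilon}$ for $s\le\Delta/(2\sqrt{2\varepsilon})$. Beyond that point, let $\phi'$ increase with slope $\bar L$ until it reaches zero, and then stay zero. If $\eta\le\bar L/2$, then
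$$\phi(0)-\inf\phi=\Delta/2+\varepsilon/\bar L\le\Delta.$$
We have $\|\nabla f(x^t)\|^2=2\varepsilon$ for all $t\le\Delta/(4\gamma\varepsilon)$. By (11),
$$\mathcal L_B\le33\bar L+2\Gamma\le(66+2^{21})/\gamma\le2^{22}/\gamma .$$

Together, the three cases give
$$T_B\ge2^{-24}\mathcal L_B\Delta/\varepsilon. \tag{20}$$

### Assumption (A)

For any $L_1,\dots,L_n$ satisfying (2), class (B) is contained in class (A), so $T_A\ge T_B$. We apply (20) to two choices of the $L_i$.

First take $L_i=\sqrt{n/c}\,L_+$ for all $i$. Then (2) holds and $\mathcal L_B\ge\bar L=\sqrt{c/n}\,L_+$.

For the second choice, let $y\ge0$ be a unit vector with $\|W^\top y\|=\|W\|$. It exists because $W$ is nonnegative. Let $\pi$ maximize
$$\sum_{i:\,y_i>0}y_i^2\log\pi(J_i)$$
over probability vectors on $[d]$. This is a logarithmic program of the type used by Eisenberg and Gale [11]. At the maximum, $\pi(J_i)>0$ whenever $y_i>0$. The derivative towards the $j$-th vertex of the simplex is nonpositive, which gives
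$$\sum_{i\in I_j,\ y_i>0}\frac{y_i^2}{\pi(J_i)}\le1\qquad\text{for all }j.$$

Set $L_i=\sqrt n\,L_+y_i/\sqrt{\pi(J_i)}$ if $y_i>0$, and $L_i=0$ otherwise. The last inequality shows that (2) holds. Taking $z_j=\sqrt{\pi_j}$ in the definition of $\Lambda_B$ gives
$$\mathcal L_B\ge\Lambda_B\ge\frac{L_+}{\sqrt n}\|W^\top y\|=\Lambda_A .$$

With the smaller of the two resulting values of $\eta$, we conclude that
$$T_A\ge2^{-24}\max\big\{\sqrt{c/n}\,L_+,\ \Lambda_A\big\}\frac\Delta\varepsilon\ge2^{-25}\,\frac{\mathcal L_A\Delta}\varepsilon .$$
∎
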